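# Optimal Diffraction-Based Interaction-Free Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of detecting a bomb of unknown shape and position without exploding it. The bomb covers a fraction $f$ of a slit, through which a single photon may be sent $N$ times. If most of the diffracted light is returned to the slit, it reconstructs the bomb's shadow on the bomb, while the rest reveals that the bomb is there. We use this effect to build a protocol with no false alarms whose failure probability is at most $\Lambda/[1+(N-1)f]$, where $\Lambda=\sin^2(\frac{\pi}{2}\sqrt{1-f})/(1-f)$. We then prove that no quantum protocol can do better than $\Lambda/[1+(N+4)f]$. The construction is therefore optimal to within five passes, for every bomb size and every failure probability. For small bombs it needs fewer passes than quantum Zeno scanning by a factor approaching $\pi^2/4$.

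## I. Introduction

Elitzur and Vaidman showed in 1993 that a "bomb" which explodes on absorbing one photon can be found without being set off [1]. The bomb spoils the destructive interference at a dark detector, so a click there certifies its presence. The efficiency $\eta$ of such an interaction-free measurement (IFM) is the fraction of conclusive runs that end in a dark click instead of an explosion, and in the original scheme it is below $1/2$. Kwiat *et al.* used the quantum Zeno effect to reduce the explosion probability to about $\pi^2/4N$ in $N$ passes, for a bomb that fully blocks a known path [2]. IFM has since been extended to resonators [3], imaging [4,5], and multiple objects [6].

Rogers, Aharonov, Elouard and Jordan brought IFM to a continuum of paths [7]. Their bomb is a bar of known width $b$ at the center of a slit of width $w$, and it is detected through the diffraction it causes. Their best measurement has $\eta=(1-f)/(2-f)<1/2$, where $f=b/w$. They also suggest that bombs of arbitrary shape can be detected in this way.

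Bombs of unknown position have mostly been studied with $d$ discrete paths. Rudolph and Grover combined the Zeno protocol with quantum search [8]. The results of Lin and Lin imply that an explosion probability $\varepsilon$ requires $\Theta(d/\varepsilon)$ passes [9], and Hasenöhrl and Wolf established a $1/N$ law for general families of channels [10]. These results leave a constant factor open. Recently, Chaturvedi *et al.* found the optimal single-pass strategy for locating the bomb [11]. They also cast the multi-pass problem as an optimization over quantum combs, which they solved for small numbers of paths and passes.

In this paper we solve the detection problem for all $N$ and all shapes, up to an additive constant in $N$. A protocol must never report a bomb when the slit is empty. When a bomb is present, the protocol *fails* if the bomb explodes or goes unreported. Let $F(N,f)$ be the smallest failure probability that an $N$-pass protocol can guarantee for all bombs covering a fraction $f$ of the slit. Our main result is that, for all $N\geq1$ and $0<f<1$,

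$$
\boxed{\;\frac{\Lambda}{1+(N+4)f}\;\leq\;F(N,f)\;\leq\;\frac{\Lambda}{1+(N-1)f},\qquad
\Lambda=\frac{\sin^2\!\big(\frac{\pi}{2}\sqrt{1-f}\big)}{1-f}.\;}
\tag{1}
$$

The constant $\Lambda$ increases from $1$ at $f\to0$ to the Zeno value $\pi^2/4$ at $f\to1$. The efficiency is at least the success probability, so it approaches one for every shape.

In Section II we construct the protocol and prove the upper bound. We also treat bombs of unknown size, and show that the detected photon indicates where the bomb is. In Section III we prove the lower bound for arbitrary adaptive protocols, and apply it to the problems of Refs. [9,11].

## II. Bomb in a Re-Imaged Slit

### A. Dark-Field Measurements

The bomb occupies an arbitrary measurable subset $B$ of the slit, of total width $fw$. Let $\Pi_B$ project onto wavefunctions supported in $B$. As in Ref. [7], a pass takes the state $|\phi\rangle$ to $(1-\Pi_B)|\phi\rangle$ and causes an explosion with probability $\|\Pi_B\phi\|^2$. We leave states unnormalized, so all probabilities are unconditional. We write $p=\sqrt f$ and $q=\sqrt{1-f}$.

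Let $|u\rangle$ be the normalized wavefunction that is constant across the slit. The only property of the bomb used in this section is

$$
\langle u|\Pi_B|u\rangle=f .
\tag{2}
$$

The results thus hold for any shape, and for two-dimensional apertures as well.

Between passes the slit is imaged back onto itself, as in a multi-pass microscope [12]. On the way, the light orthogonal to $|u\rangle$, which we call the diffracted light, meets a beam splitter of amplitude transmissivity $1-\kappa$. The reflected part goes to a dark detector. The part that continues is multiplied by

$$
\hat T_\kappa=|u\rangle\langle u|+(1-\kappa)\big(1-|u\rangle\langle u|\big),\qquad 0<\kappa\leq1 .
\tag{3}
$$

We call this element a *tap*. In an empty slit, a photon in $|u\rangle$ stays in $|u\rangle$ and the detector never clicks. The optimal measurement of Ref. [7] is the tap with $\kappa=1$.

Suppose the bomb is present and the photon leaves the slit in the state $h(1-\Pi_B)|u\rangle$, with $h$ real. Its overlap with $|u\rangle$ is $c=(1-f)h$. The tap returns

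$$
(1-\kappa)\,h\,(1-\Pi_B)|u\rangle+\kappa c\,|u\rangle .
\tag{4}
$$

The first term vanishes on the bomb, so only the second can be absorbed. After the next pass the state has its previous form, with $h$ replaced by $(1-\kappa)h+\kappa c$. One tap followed by one pass therefore gives

$$
P(\mathrm{Explosion})=\kappa^2 f c^2,\qquad c\to(1-\kappa f)\,c .
\tag{5}
$$

The overlap with the empty-slit state falls at first order in $\kappa$, while explosions occur only at second order. For example, inject $|u\rangle$ and keep $\kappa$ fixed until the photon is detected or absorbed. The first pass explodes the bomb with probability $f$ and leaves $c=1-f$. Summing Eq. (5) over the later passes gives

$$
\eta=1-f-\frac{\kappa(1-f)^2}{2-\kappa f}=\frac{(1-f)(2-\kappa)}{2-\kappa f}.
\tag{6}
$$

This is the result of Ref. [7] at $\kappa=1$, and it rises to $1-f$ as $\kappa\to0$.

When the number of passes is limited, $\kappa$ should vary. Step-dependent couplings have been used before in Zeno discrimination of transparencies [13] and in damped quantum search [14]. When $n$ passes remain, we set

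$$
\kappa_n=\frac{1}{1+nf}.
\tag{7}
$$

The last tap has $\kappa_0=1$, and a photon that survives it counts as a failure. Write the probability of failing from the moment $n$ passes remain as $c^2G_n$. Then $G_0=1$, and Eq. (5) gives

$$
G_n=\kappa_n^2 f+(1-\kappa_nf)^2\,G_{n-1}.
\tag{8}
$$

Since $1-\kappa_nf=\kappa_n/\kappa_{n-1}$, induction yields

$$
G_n=\frac{1}{1+nf}.
\tag{9}
$$

### B. Optimal Measurements

The first pass still explodes the bomb with probability $f$, because no shadow has formed yet. We avoid this loss by loading the photon gradually from a reference mode $|r\rangle$ that bypasses the slit. The rotation used is that of Ref. [2]. Here, however, the bomb blocks only part of the beam, so it slows the rotation without freezing it.

The photon starts in $|r\rangle$. We rotate $|r\rangle$ toward $|u\rangle$, acting as the identity on all modes orthogonal to both. The rotation is interrupted by passes at cumulative angles $\chi_1<\chi_2<\dots$, the last of which is $\pi/2$. With an empty slit the photon ends in $|u\rangle$. We then send the mode $|r\rangle$ to a dark detector and spend the remaining passes on the taps of Eq. (7). No false alarm can occur.

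With the bomb present, the state at cumulative angle $\chi$ has the form

$$
y\,|r\rangle+h_0(1-\Pi_B)|u\rangle+(h-h_0)|u\rangle ,
\tag{10}
$$

where $h(\chi)$ is continuous, $h(0)=0$, and $h_0$ is the value of $h$ at the most recent pass (initially zero). Let $v=h-fh_0$ be the overlap of this state with $|u\rangle$. Between passes,

$$
\frac{dy}{d\chi}=-v,\qquad \frac{dv}{d\chi}=\frac{dh}{d\chi}=y .
\tag{11}
$$

If $h$ has grown by $\gamma_j$ since the preceding pass, then pass $j$ explodes the bomb with probability $f\gamma_j^2$. It resets $h_0$ to $h$, which lowers $v$ by $f\gamma_j$.

To choose the angles, set

$$
M=1+(N-1)f,\qquad \gamma=\sqrt\Lambda/M .
\tag{12}
$$

We make a pass each time $h$ has grown by $\gamma$ while $\chi<\pi/2$, and a last loading pass at $\chi=\pi/2$. These angles depend only on $N$ and $f$, so they are fixed in advance.

Solving Eq. (11) with the jumps in $v$ gives

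$$
y(\chi)=\cos\chi+f\gamma\sum_{\chi_j<\chi}\sin(\chi-\chi_j)\geq0,
\tag{13}
$$

so $h$ is nondecreasing. The squared norm of the state (10) is $y^2+q^2h^2+f(h-h_0)^2\leq1$. Hence $dh/d\chi\leq\sqrt{1-q^2h^2}$, which integrates to $\arcsin(qh)\leq q\chi$. The final value $h_*=h(\pi/2)$ therefore obeys

$$
h_*\leq\frac{\sin(\pi q/2)}{q}=\sqrt\Lambda .
\tag{14}
$$

Loading uses $\lceil h_*/\gamma\rceil\leq\lceil M\rceil\leq N$ passes. It explodes the bomb with probability $f\sum_j\gamma_j^2\leq f\gamma h_*\leq f\Lambda/M$. It leaves $n\geq N-1-M$ passes, so that $1+nf\geq(1-f)M$. The taps begin with $c=(1-f)h_*$, and Eq. (9) gives

$$
P(\mathrm{Failure})\leq\frac{f\Lambda}{M}+\frac{(1-f)^2\Lambda}{(1-f)M}=\frac{\Lambda}{1+(N-1)f}.
\tag{15}
$$

This is the upper bound in Eq. (1).

To compare with earlier protocols, suppose the bomb fills one of $d$ equal cells of the slit, so that $f=1/d$. To leading order in $1/N$, testing each cell with $N/d$ Zeno passes fails with probability $(\pi^2/4)\,d/N\approx2.47\,d/N$. For large $d$, the search of Ref. [8] makes $k\approx\pi\sqrt d/4$ iterations with a mean loss of $\pi^2k/2N$ each, for a total of about $3.04\,d/N$. In Eq. (15) the coefficient of $d/N$ is $1.61$ for $d=2$ and $1.10$ for $d=10$, and it tends to $1$. Our protocol also does not require the bomb to line up with any cells.

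### C. Bombs of Unknown Size

Suppose we know only that the covered fraction $g$ is at least $f$. We keep the taps of Eq. (7). The recursion (8) becomes $G_n=\kappa_n^2g+(1-\kappa_ng)^2G_{n-1}$. If $G_{n-1}\leq\kappa_{n-1}$, then

$$
G_n\leq\kappa_n^2g+(1-\kappa_ng)^2\kappa_{n-1}.
\tag{16}
$$

The right side is convex in $g$ and equals $\kappa_n$ at $g=f$. At $g=1$ it equals $\kappa_n^2(1+n^2f^2\kappa_{n-1})$, which is at most $\kappa_n$ because $nf\kappa_{n-1}\leq1$. By induction, $G_n\leq1/(1+nf)$ for all $g\in[f,1]$.

We now load the photon in $N_1$ equal rotations. Since $|y|\leq1$, Eq. (11) gives $|\gamma_j|\leq\pi/2N_1$. Normalization gives $c^2=(1-g)^2h_*^2\leq1-g$. Therefore

$$
P(\mathrm{Failure})\leq g\,\frac{\pi^2}{4N_1}+(1-g)\,\frac{1}{1+nf}.
\tag{17}
$$

A single protocol thus fails with probability at most $\varepsilon$ for every bomb with $g\geq f$, using

$$
N=\Big\lceil\frac{\pi^2}{4\varepsilon}\Big\rceil+\Big\lceil\frac{1-\varepsilon}{f\varepsilon}\Big\rceil
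\tag{18}
$$

passes. By the lower bound in Eq. (1), ignorance of the size costs at most $\pi^2/(4\varepsilon)+6$ extra passes, however small $f$ is.

### D. The Position Picture

The light removed by any tap is in a state proportional to $(f-\Pi_B)|u\rangle$. This vector has weight $f(1-f)^2$ on the bomb and $f^2(1-f)$ elsewhere. If the dark detector is a camera in an image plane of the slit, a tapped photon lands on the image of the bomb with probability $1-f$. The single-pass, discrete form of this observation appears in Ref. [11].

Consider again a bomb in one of $d$ cells. We inject $|u\rangle$ directly, with no reference mode, and apply Eq. (9) with $n=N-1$ and $c=1-f$. The probability of naming the correct cell without an explosion is

$$
(1-f)\left[1-f-\frac{(1-f)^2}{1+(N-1)f}\right]=\Big(1-\frac1d\Big)^2\frac{N}{N+d-1}.
\tag{19}
$$

At $N=1$ this is the single-pass optimum $(d-1)^2/d^3$ of Ref. [11].

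## III. The Role of the Number of Passes

We now show that no other apparatus does appreciably better. Tracking the overlap with the empty-slit state and averaging over hidden positions are standard techniques [9,13,15]. On their own they give the constant $1$ in place of $\Lambda$. The sharp constant comes from a second constraint, which limits how quickly the states belonging to different bombs can separate from one another.

### A. Two Speed Limits

A general protocol prepares the photon and any ancillas in a state $\psi$, alternates arbitrary unitaries with $N$ passes, and ends with a measurement. Intermediate measurements, feedback, and replacement of the photon are included by enlarging the ancilla. Several photons are included by counting one pass for each photon sent toward the slit.

We absorb the unitaries into the projectors. The empty-slit state is then $\psi$ at all times, while the state in the presence of $B$ obeys $\phi_k=(1-\Pi_{B,k})\phi_{k-1}$ with $\phi_0=\psi$.

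Draw $B$ from any ensemble that covers each point of the slit with probability $f$. One example is a fixed shape given a uniformly random cyclic shift across the slit. Another, for $f=1/d$, is a random one of $d$ cells. Denoting the ensemble average by a bar, we have

$$
\overline{\Pi_{B,k}}=fP_k ,
\tag{20}
$$

where $P_k$ is the projector onto the photon being in the slit at pass $k$. Define the mean state, the spread, and the survival probability by

$$
m_k=\overline{\phi_k},\qquad s_k^2=\overline{\|\phi_k-m_k\|^2},\qquad \rho_k^2=\overline{\|\phi_k\|^2}=\|m_k\|^2+s_k^2 .
\tag{21}
$$

The wave absorbed at pass $k$ is $\beta_k=\Pi_{B,k}\phi_{k-1}$. The mean explosion probability at that pass is $\ell_k^2=\overline{\|\beta_k\|^2}=\rho_{k-1}^2-\rho_k^2$.

Because there are no false alarms, the measurement operator that reports a bomb annihilates $\psi$. The success probability is then at most $\|\phi_N\|^2-|\langle\psi|\phi_N\rangle|^2$. The mean failure probability, and hence the worst-case one, is at least

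$$
F_0=\sum_{k=1}^N\ell_k^2+|z|^2,\qquad z=\langle\psi|m_N\rangle .
\tag{22}
$$

Each pass obeys the two inequalities

$$
\|m_k-m_{k-1}\|\leq p\,\ell_k,\qquad s_k\leq s_{k-1}+q\,\ell_k .
\tag{23}
$$

To prove the first, note that $m_{k-1}-m_k=\overline{\beta_k}$. For any fixed unit vector $e$, the Cauchy–Schwarz inequality and Eq. (20) give $|\langle e|\overline{\beta_k}\rangle|=|\overline{\langle\Pi_{B,k}e|\beta_k\rangle}|\leq p\,\ell_k$.

To prove the second, let $\xi_k=\phi_k-m_k$, so that $\overline{\xi_k}=0$. After the pass $\phi_k$ vanishes on the bomb, so $\Pi_{B,k}\xi_k=-\Pi_{B,k}m_k$. Put $\mu^2=\overline{\|\Pi_{B,k}\xi_k\|^2}=f\|P_km_k\|^2$. Equation (20) implies $\overline{(\Pi_{B,k}-fP_k)^2}=f(1-f)P_k$, and therefore

$$
\mu^2=-\overline{\langle(\Pi_{B,k}-fP_k)m_k|\xi_k\rangle}\leq q\,\mu\,s_k .
\tag{24}
$$

Thus $\mu\leq qs_k$. Since $\xi_k=\xi_{k-1}-\beta_k+\overline{\beta_k}$, we obtain

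$$
s_k^2=\overline{\langle\xi_k|\xi_{k-1}\rangle}-\overline{\langle\Pi_{B,k}\xi_k|\beta_k\rangle}\leq s_ks_{k-1}+q\,s_k\ell_k ,
\tag{25}
$$

which completes the proof of Eq. (23).

Next we join the states into a continuous path with parameter $t$. Pass $k$ becomes the segment $\phi_{k-1}-\lambda\beta_k$, $0\leq\lambda\leq1$, traversed uniformly in a time $\ell_k$. We append a final segment $\phi_N-\lambda z\psi$, traversed in a time $|z|/p$. Segments of zero duration are omitted. Let $T$ be the total duration, and hold the path constant for $t>T$.

Define $m(t)$, $s(t)$ and $\rho(t)$ as in Eq. (21). The spread is convex on each segment and constant on the last. Equation (23) therefore gives $s(t)\leq qt$, and the path satisfies

$$
\Big\|\frac{dm}{dt}\Big\|\leq p,\qquad \|m(t)\|^2\geq\rho(t)^2-q^2t^2,\qquad m(0)=\psi,\qquad\langle\psi|m(T)\rangle=0 .
\tag{26}
$$

Along each segment $\rho^2$ drops by an amount $D$, equal to $\ell_k^2$ for a pass and $|z|^2$ for the final segment. At parameter $\lambda$ it exceeds its end value by $(1-\lambda)^2D$. Hence $\rho^2$ decreases continuously from $1$ to $1-F_0$.

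Define the *weight* of a piece of the path as its squared duration divided by its drop in $\rho^2$. Each pass has weight $1$, and the final segment has weight $1/f$. For any collection of pieces, the Cauchy–Schwarz inequality gives

$$
(\text{total duration})^2\leq(\text{sum of weights})\times(\text{total drop}).
\tag{27}
$$

Equation (26) requires $T\geq1/p$, so Eq. (27) already implies

$$
F_0\geq\frac{1}{1+Nf}.
\tag{28}
$$

### B. The Shortest Path

The mean state cannot travel straight from $\psi$ to the origin at full speed, because Eq. (26) keeps it outside a shrinking ball. We now calculate the resulting delay.

Let $t_1$ solve $t=p\sqrt\Lambda\,\rho(t)$. A unique solution exists because $\rho$ is continuous and nonincreasing. Both $t_1$ and $\rho_1=\rho(t_1)$ are positive, since $\rho(0)=1$. We claim that

$$
|\langle\psi|m(t_1)\rangle|\geq\rho_1(1-f)\sqrt\Lambda .
\tag{29}
$$

Let $a=|\langle\psi|m\rangle|$, and let $a_\perp$ be the norm of the part of $m$ orthogonal to $\psi$. The point $(a,a_\perp)$ moves in the first quadrant at speed at most $p$. Parametrize $[0,t_1]$ by $t=\rho_1(p/q)\sin q\chi$ with $0\leq\chi\leq\pi/2$, and introduce the rotating coordinates

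$$
Y=a\cos\chi+a_\perp\sin\chi\geq0,\qquad V=a\sin\chi-a_\perp\cos\chi .
\tag{30}
$$

We compare these with

$$
Y_*=\rho_1\cos q\chi,\qquad V_*=\rho_1\,q\sin q\chi ,
\tag{31}
$$

which, apart from the factor $\rho_1$, describe the loading stage of Section II B in the limit of many passes.

We have $p\,dt/d\chi=fY_*$, and $\rho(t)\geq\rho_1$ on this interval. Equation (26) therefore gives

$$
\frac{dV}{d\chi}\geq Y-fY_*,\qquad Y^2+V^2\geq\rho_1^2-q^2t^2=Y_*^2+V_*^2 .
\tag{32}
$$

All functions here are Lipschitz, and the derivative inequalities hold almost everywhere.

Let $\Delta=V_*-V$, so that $\Delta(0)=0$. Since $dV_*/d\chi=(1-f)Y_*$, the first inequality in Eq. (32) reads $d\Delta/d\chi\leq Y_*-Y$. Wherever $\Delta>0$, the second gives

$$
Y_*^2\leq Y^2+\Delta^2-2V_*\Delta\leq(Y+\Delta)^2 .
\tag{33}
$$

Thus $d\Delta/d\chi\leq\Delta$ wherever $\Delta>0$. The function $e^{-\chi}\Delta$ starts at zero and cannot increase while it is positive, so $\Delta\leq0$ throughout. At $\chi=\pi/2$ this says $a\geq\rho_1q\sin(\pi q/2)$, which is Eq. (29).

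After $t_1$, the overlap must still fall to zero at a speed no greater than $p$. Writing $L=\sqrt{\Lambda/f}$, we have shown that

$$
t_1=f\rho_1L,\qquad T-t_1\geq(1-f)\rho_1L .
\tag{34}
$$

In particular, $t_1\leq fT$.

### C. Counting Passes

Cut the path at $t_1$. Suppose the cut falls at parameter $\lambda$ inside a segment of weight $W$. The later piece has a fraction $1-\lambda$ of the duration and $(1-\lambda)^2$ of the drop, so its weight is again $W$. The earlier piece has weight $W\lambda/(2-\lambda)\leq W\lambda$. For a pass this is at most $1$. For the final segment it is also at most $1$, because there $\lambda\leq t_1/T\leq f$. The weights after the cut therefore sum to at most $N+1+1/f$.

Let $A=1-\rho_1^2$ be the drop before the cut. Both sides of the cut have positive duration, so $0<A<F_0\leq1$. Applying Eq. (27) to each side and using Eq. (34),

$$
\begin{aligned}
\frac{N+1+1/f}{L^2}&\geq(1-A)\left[\frac{f^2}{A}+\frac{(1-f)^2}{F_0-A}\right]\\
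&=\frac{f^2}{A}+\frac{(1-f)^2(1-F_0)}{F_0-A}+1-2f\\
&\geq\frac{\big[f+(1-f)\sqrt{1-F_0}\big]^2}{F_0}+1-2f\\
&\geq\frac1{F_0}-f(2-f).
\end{aligned}
\tag{35}
$$

The third line is the Cauchy–Schwarz inequality. The fourth follows by expanding the square and using $\sqrt{1-F_0}\geq1-F_0$ in the cross term.

Finally, the inequality $\csc^2\theta\geq\theta^{-2}+1/3$, valid for $0<\theta<\pi$, gives $1/\Lambda\geq4/\pi^2+q^2/3\geq(2-f)/3$. Multiplying Eq. (35) by $L^2=\Lambda/f$, we find

$$
N+1+\frac1f\geq\frac{\Lambda}{fF_0}-\Lambda(2-f)\geq\frac{\Lambda}{fF_0}-3 .
\tag{36}
$$

This is the lower bound in Eq. (1).

Equivalently, the least number of passes $N_{\min}$ that achieves a failure probability $\varepsilon\in(0,1)$ satisfies

$$
N_0-5\leq N_{\min}\leq N_0,\qquad N_0=\Big\lceil\frac{\Lambda-\varepsilon}{f\varepsilon}\Big\rceil+1 .
\tag{37}
$$

For example, take $f=1/2$, the value used in Ref. [7], whose optimal measurement has $\eta=1/3$. Our protocol safely detects any such bomb with probability at least $99\%$ in $321$ passes, and no protocol can guarantee this in fewer than $316$. Zeno scanning needs about $490$ passes, even if the bomb is promised to fill either the left or the right half.

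### D. Consequences for Discrete Paths

Let $P_{\rm loc}$ be the optimal $N$-pass probability of locating a bomb hidden uniformly among $d$ paths, with no explosion and no false alarms, as defined in Ref. [11]. Locating the bomb requires detecting it, so Eqs. (19) and (28) give

$$
\Big(1-\frac1d\Big)^2\frac{N}{N+d-1}\leq P_{\rm loc}\leq\frac{N}{N+d}.
\tag{38}
$$

This holds with or without a reference path. It fixes the value of the comb optimization to a relative accuracy of $2/d$ for every $N$.

Allowing rare errors does not lower the leading constant. Suppose false alarms and missed bombs each have probability at most $\delta$, and explosions have probability at most $\varepsilon\leq\delta$. Splitting $\langle\psi|\phi_N\rangle$ over the two measurement outcomes gives $|z|\leq2\sqrt\delta$. The derivation of Eq. (34) made no use of the final measurement, so $T\geq\rho_1L\geq L\sqrt{1-\varepsilon-4\delta}$. On the other hand, $T\leq\sqrt{N\varepsilon}+|z|/p$. Hence, for $\delta\leq1/5$,

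$$
\sqrt{Nf\varepsilon}\geq\sqrt{\Lambda(1-5\delta)}-2\sqrt\delta .
\tag{39}
$$

With $d$ cells, a pass is a query in the model of Lin and Lin [9], and detecting an occupied cell means computing the OR of $d$ bits. Equations (18) and (39) sharpen the bomb query complexity of this function from $\Theta(d/\varepsilon)$ to

$$
B_{\varepsilon,\delta}(\mathrm{OR}_d)=\big[1+O(\sqrt\delta)+O(1/d)\big]\,\frac d\varepsilon .
\tag{40}
$$

## IV. Conclusion

We have shown that diffraction-based IFM can reach an efficiency arbitrarily close to one without knowledge of the bomb's shape or position. A gradual rotation loads the photon into the open part of the slit. The diffracted light is then removed slowly enough that the bomb stays in its own shadow. For a bomb of given size, no adaptive quantum protocol can save more than five passes over this procedure.

The analysis assumes an opaque, stationary bomb. The protocol further assumes lossless imaging and ideal separation of the mode $|u\rangle$, and we have not studied departures from these. If only a lower bound $f$ on the size is known, Eqs. (1) and (18) place the optimal leading constant between $\Lambda$ and $1+\pi^2f/4$. The two agree as $f\to0$, and the exact value at finite $f$ remains open.
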